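# Which curvature flows: breakage laws and the continuum limit of impact induced attrition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curvature-driven equations are the standard description of pebble abrasion, and simulations support their use for weak impacts. Here we derive them from a microscopic process. A convex stone is hit in random directions, and each impact removes the largest cap that its energy can pay for. The cost of a cap may be any monotone, isotropic, homogeneous functional, such as its crack area or its Hertzian contact energy. For every such law and every convex initial body, we prove convergence to a curvature flow as the impact energy tends to zero. The flow depends on the law. Every power of the Gauss curvature between 1/2 and 3/2 occurs, and the Hertzian speed is not a function of the Gauss curvature at all. We determine the velocity exponents of mass and shape evolution, which coincide but are not universal. We also show that cuboids begin with a phase of constant bounding box exactly when the cost of a chip depends on its width.

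## I. Introduction

A pebble owes its shape to a very large number of collisions, each of which removes a small chip. To read its history from its shape, one needs a law that turns single breakage events into an equation for the whole surface.

Firey [1] argued from a mass balance that the surface retreats with speed proportional to its Gauss curvature $K$, and Bloore [2] treated abraders of finite size. Firey's equation predicts two geometric phases for a cuboid: the edges become round first, and only later do the axes shorten [3,4]. Random chipping has been simulated in two and three dimensions [5,6]. Pál, Domokos and Kun [7] recovered both geometric phases in discrete element simulations of weak impacts against a wall. They found that mass and shape depend on the impact number $N$ and velocity $v_0$ through $Nv_0^\alpha$ and $Nv_0^\gamma$, with $\alpha\approx2.1$ and $\gamma\approx3$, and they conjectured that these exponents are universal.

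On the mathematical side, Ishii and Mikami [8] designed random crystalline algorithms that approximate Firey's equation. Monotone deterministic schemes are covered by the method of Barles and Souganidis [9,10]. Closest to our approach is the theorem of Calder and Smart [11] that convex hull peeling of a random point cloud converges to the affine curvature flow. We borrow from them the use of a paraboloid as the cell problem.

Here we prove a continuum limit for a whole class of breakage laws. Unless the volume of a chip is prescribed, it depends on the facets left by earlier impacts, which are as large as the chip itself. No mass balance is then available, and the existence of an effective speed has to be proved. We obtain it from a variance bound and approximate superadditivity. The scaling laws and geometric phases then follow from the limiting equation.

## II. Single impacts: breakage laws

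A *cap* is a convex body $\Gamma\subset\mathbb R^2\times[0,\infty)$ whose base has positive area. Its points are written $(x,\zeta)$. A *breakage law* assigns to every cap a cost $E(\Gamma)\in(0,\infty)$ such that:

- **(E1)** $E$ is nondecreasing under inclusion.
- **(E2)** $E$ is invariant under isometries of the base plane.
- **(E3)** Stretching $\zeta$ by $\lambda$ and $x$ by $\rho$ multiplies $E$ by $\lambda^a\rho^b$, where $a,b\ge0$ and $a+b>0$.

Two exponents will govern the evolution:
$$q=\frac4{2a+b},\qquad \sigma=1+\frac{2b}{2a+b}=(a+b)q-1. \tag{1}$$

Every plane $\{y\cdot u=s\}$ through the interior of a convex body $\Omega\subset\mathbb R^3$ cuts off a cap $\Omega\cap\{y\cdot u\ge s\}$. Let $s^*$ be the supremum of the levels at which this cap costs more than $\varepsilon$. An *impact* of energy $\varepsilon$ in direction $u$ replaces $\Omega$ by $\Omega\cap\{y\cdot u\le s^*\}$. If there is no such level, the stone is destroyed.

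By (E1), a smaller stone or a larger energy leaves a smaller residue. By (E3), dilating the stone by $\rho$ and multiplying $\varepsilon$ by $\rho^{a+b}$ dilates the residue.

The table lists examples, together with the results proved below.

| Cost of a cap | $(a,b)$ | Limiting speed | $\alpha=\gamma=2q$ |
|---|---|---|---|
| depth | $(1,0)$ | $cK^{1/2}$ | $4$ |
| Hertzian energy | $(2,1)$ | degree $7/5$, not a function of $K$ | $8/5$ |
| elastic foundation, $\int_\Gamma\zeta$ | $(2,2)$ | $cK^{5/6}$ | $4/3$ |
| volume | $(1,2)$ | $cK$ (Firey) | $2$ |
| crack (base) area | $(0,2)$ | $cK^{3/2}$ | $4$ |

The Hertzian cost is the energy of an elastic half-space indented by $\Gamma$. Up to a constant, it is the infimum of $\int|k||\hat w(k)|^2dk$ over $w\in C_c^\infty(\mathbb R^2)$ with $w(x)\ge\zeta$ on $\Gamma$.

## III. Repeated impacts: from chips to a local speed

For a positive definite matrix $A$ with eigenvalues $\kappa_1,\kappa_2$, put
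$$K=\det A,\qquad Q_A(x)=\tfrac12x\cdot Ax,\qquad \Gamma_A=\{0\le\zeta\le1-Q_A(x)\}.$$
Let $\Omega_N$ be the residue of $\Omega$ after $N$ impacts of energy $\varepsilon$ in independent uniform directions.

**Theorem 1.** *Every breakage law determines a continuous, symmetric, nondecreasing function $F(\kappa_1,\kappa_2)=F(A)$, homogeneous of degree $\sigma$, with*
$$\frac1{640\pi}\le\frac{F(A)}{K^{1/2}E(\Gamma_A)^{-q}}\le e^2, \tag{2}$$
*such that the following hold for every convex body $\Omega$.*

1. *Motion with inward normal speed $V=F(\kappa_1,\kappa_2)$ has a unique solution $\Omega(t)$, $0\le t<T<\infty$, starting from $\Omega$, in the sense of Sec. IV A.*
2. *As $\varepsilon\to0$, $\Omega_{\lfloor t\varepsilon^{-q}\rfloor}\to\Omega(t)$ in Hausdorff distance, in probability, uniformly on compact subsets of $[0,T)$.*
3. *The number of impacts until destruction, multiplied by $\varepsilon^q$, tends to $T$ in probability.*

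*If $E$ is invariant under area-preserving linear maps of the base, then $F=cK^{\sigma/2}$.*

The laws $(\text{depth})^a(\text{base area})^{b/2}$ thus give all powers of $K$ in $[1/2,3/2]$. For the Hertzian law with $\kappa_1=L^{-2}$ and $\kappa_2=L^2$, the cost $E(\Gamma_A)$ dominates the electrostatic capacity of an elliptic plate, which is of order $L/\log L$. By (2), $F\to0$ as $L\to\infty$, although $K=1$.

The proof occupies this section and Secs. IV A–B. We let impacts arrive at Poisson times of rate $\varepsilon^{-q}$, and write $B^\varepsilon_t$ for the residue of a body $B$ at time $t$. The support function of $B$ is $h_B$. "Whp" means with probability tending to one.

**Lemma 1.** *Let $(z_i,t_i)$ be Poisson points of intensity $\mu(dz)\,dt$, with $\mu$ finite, and suppose $\int e^{-g(z,z')}\mu(dz')\le J$ for all $z$. Give a time-ordered chain of $k$ points the weight $k\theta-\sum g(z_{i_l},z_{i_{l+1}})$. The probability that some chain up to time $t$ has weight at least $D$ is at most $J^{-1}|\mu|\exp(e^\theta Jt-D)$.*

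*Proof.* The expected sum of $e^{\rm weight}$ over chains of length $k$ is at most $|\mu|J^{k-1}e^{k\theta}t^k/k!$. Sum over $k$ and apply Markov's inequality. ∎

### A. Abrasion of a paraboloid

Write $Q=Q_I$. In this subsection we normalize $E(\Gamma_I)=1$, and from (E2) we use only translation invariance.

Consider the epigraph of a convex function $\varphi$ of quadratic growth. An affine function $\ell$ is *admissible* if $\ell\le\varphi$, or if the *flat cap* $\{0\le\zeta\le\ell-\varphi\}$ costs at most 1. A *flat cut* of slope $p$ replaces $\varphi$ by the supremum of $\varphi$ and all admissible $\ell$ of slope $p$. Flat cuts preserve order and commute with adding constants. Hence they do not increase distances in the supremum norm.

Start from $Q$ and make flat cuts at the points $(p,t)$ of a unit Poisson process, with slopes restricted to the window $|p|\le L$. Call the result at time $s$ $\varphi_{s,L}$, and put
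$$w=\varphi_{s,L}-Q,\qquad Z(s,L)=\varphi_{s,L}(0),\qquad m(t)=\mathbb EZ(t,t).$$
These quantities increase with time and with the window. Translating the window translates the law of $w$, since $Q(\cdot-y)-Q$ is affine.

We also note that
$$0\le w\le D\quad\Longrightarrow\quad w\text{ is }\sqrt{2D}\text{-Lipschitz}. \tag{3}$$
Indeed, if $x+\xi$ is a subgradient of $\varphi$ at $x$, then $w(x+\xi)\ge w(x)+|\xi|^2/2$.

**Proposition 1.** *There is $c(E)\in[1/160,\,4\pi e^2]$ such that $\varphi_{t,t}(0)/t$ and $\min\varphi_{t,t}/t$ tend to $c(E)$ in probability as $t\to\infty$. Moreover, $\varphi_{t,t}\le Q+Ct$ whp.*

*Proof. Step 1: upper bound.* Write the $j$th cut as $\ell_j=Q+d_j-\frac12|x-p_j|^2$, and put
$$\bar d=\max\Big(0,\ \max_{i<j}\big(d_i-\tfrac14|p_i-p_j|^2\big)\Big).$$
Since $|x-p_i|^2+|x-p_j|^2\ge\frac12|p_i-p_j|^2$, we have $\varphi\le Q+\bar d+\frac12|x-p_j|^2$ before this cut. Thus $\ell_j-\varphi\ge d_j-\bar d-|x-p_j|^2$, and (E1) and (E3) force $d_j\le\bar d+2$.

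By induction, $d_j$ is at most the weight of some chain, with $\theta=2$ and $g=|p-p'|^2/4$. Lemma 1 with $J=4\pi$ gives, for $M=\sup w$,
$$\mathbb P(M\ge D)\le\tfrac14L^2\exp(4\pi e^2s-D),\qquad D>0. \tag{4}$$
This proves the last assertion, and also $\limsup m(t)/t\le4\pi e^2$.

*Step 2: lower bound.* Suppose $w\ge d$ on the unit disc about $p$, and let $\ell=Q+d+\frac12-\frac12|x-p|^2$. The convex set $\{\ell>\varphi\}$ misses the boundary of the disc. If it meets the disc, it therefore lies inside, and the flat cap fits in a translate of $\Gamma_I$. In either case, after a cut of slope $p$ we have $w\ge d+\frac14$ within distance $1/\sqrt2$ of $p$.

Tile the plane by squares $S$ of side $1/2$ and put $\tau_0(S)=0$. Let $\tau_k(S)$ be the first arrival in $S$ after all the times $\tau_{k-1}(S')$, where $S'$ runs over the $5\times5$ block centered at $S$. Then $w\ge k/4$ on $S$ at time $\tau_k(S)$, provided the window contains the squares involved.

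Each wait is exponential with rate $1/4$ and independent of the past, so $\mathbb Ee^{\tau_k/8}\le50^k$. Taking $k=\lfloor t/40\rfloor$ gives $\liminf m(t)/t\ge1/160$.

*Step 3: the influence of one cut.* Suppose $0\le w\le D$ with $D\ge1$. Let $\ell=Q+d-\frac12|x-p|^2$ be admissible, and let $f=\ell-\varphi$ attain its maximum $h>0$ at $x^*$. We have
$$d-D-\tfrac12|x-p|^2\le f\le d-\tfrac12|x-p|^2.$$
Hence $h\le d\le D+1$ and $|x^*-p|^2\le2D$.

It follows that $f\ge h-4D$ within distance $\sqrt D$ of $x^*$. By concavity, $f\ge h-4\sqrt D\,|x-x^*|$ there. The cap thus contains a cone of height $h$ and radius $h/(4\sqrt D)$. This gives $h^{a+b}\le CD^{b/2}$, so $h\le C\sqrt D$.

Later cuts do not amplify this change. Inserting an extra Poisson point $z$ therefore changes $Z$ by an amount
$$0\le\Delta_zZ\le C\sqrt{1+M}.$$

*Step 4: concentration.* The Poisson Poincaré inequality [12] states that $\operatorname{Var}Z\le\int\mathbb E(\Delta_zZ)^2dz$. Since $Z$ depends only on the ordered list of slopes, conditioning on their number gives $\int\mathbb E\Delta_zZ\,dz=s\,\partial_s\mathbb EZ$. By Step 3 and (4), for large $t$ and $s\le2t$,
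$$\operatorname{Var}Z(s,t)\le Ct^{3/2}\,\partial_s\mathbb EZ(s,t)+1.$$

Put $\eta=t^{-1/16}$ and $t^\pm=(1\pm\eta)t$. The function $\mathbb EZ(\cdot,t)$ is increasing and at most $Ct$ on $[0,2t]$. So each of $[t^-,t]$ and $[t,t^+]$ contains a time at which its derivative is at most $C/\eta$. Chebyshev's inequality at these times, together with monotonicity, yields
$$\mathbb P\big(Z(t^+,t)\le m(t)-\eta t\big)+\mathbb P\big(Z(t^-,t)\ge m(t)+\eta t\big)\le C\eta^5. \tag{5}$$

Take an $\eta\sqrt t$-net of $C\eta^{-4}$ points in the disc $|x|\le\sqrt t/\eta$. The windows of radius $t$ about these points lie in the window of radius $t^+$ about the origin. By (3), (4) and (5), with probability at least $1-C\eta$ we have $\varphi_{t^+,t^+}-Q\ge m(t)-C\eta t$ on the whole disc. Outside the disc, $\eta Q\ge t/(2\eta)\ge m(t)$. Thus, with the same probability,
$$\varphi_{t^+,t^+}\ge(1-\eta)Q+m(t)-C\eta t\quad\text{on }\mathbb R^2. \tag{6}$$

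*Step 5: the limit.* If $\ell$ is admissible for $\varphi$, then $(1-\eta)\ell$ is admissible for $(1-\eta)\varphi$. So the process started from $(1-\eta)Q$, and run for time $s/(1-\eta)^2$ in the window of radius $(1-\eta)s$, dominates a copy of $(1-\eta)\varphi_{s,s}$. Restarting from (6) and taking expectations gives
$$m(t+s+Ct^{15/16})\ge m(t)+m(s)-Ct^{15/16},\qquad s\le t. \tag{7}$$

Let $c=\limsup m(t)/t$ and $\theta>0$. Choose a large $t_0$ with $m(t_0)/t_0>c-\theta$, and set $t_{j+1}=2t_j+Ct_j^{15/16}$. The relative errors $Ct_j^{-1/16}$ in (7) sum to less than $\theta$. Hence $m(t_j)/t_j>c-2\theta$ for all $j$.

For fixed $k$, repeated use of (7) with $s=t_j$ gives
$$m((k+1)t_j)\ge\big(k(c-2\theta)-o(1)\big)t_j.$$
Given $k_0$, every large $t$ lies in some interval $[(k+1)t_j,(k+2)t_j)$ with $k_0\le k\le3k_0+3$. Letting $k_0\to\infty$ and $\theta\to0$ shows that $m(t)/t\to c$.

Now (6) bounds the minimum from below, and the second term of (5) bounds the value at the origin from above. ∎

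For a general law and matrix, let $E_A(\Gamma)=E(A^{-1/2}\Gamma)/E(\Gamma_A)$, where the matrix acts on $x$. Define
$$F(A)=\frac{c(E_A)}{4\pi}\,K^{1/2}E(\Gamma_A)^{-q}. \tag{8}$$
The bound (2) is immediate, and by (E2) $F$ depends only on the eigenvalues of $A$. Homogeneity follows from $E_{\lambda A}=E_A$ and $E(\Gamma_{\lambda A})=\lambda^{-b/2}E(\Gamma_A)$. If $E$ is invariant under area-preserving maps, then $E_A=E_I$ and $E(\Gamma_A)=K^{-b/4}E(\Gamma_I)$, so $F=cK^{\sigma/2}$.

Now start flat cuts from $Q_A$, with cost threshold $\chi\varepsilon$ and slope intensity $\nu\varepsilon^{-q}/4\pi$. Put $\delta^2=(\chi\varepsilon/E(\Gamma_A))^q$, substitute $x=\sqrt\delta A^{-1/2}x'$, and measure heights in units of $\delta$. This gives the process of Proposition 1 for $E_A$, with a fixed time $\tau$ corresponding to $t=\tau\nu\varepsilon^{-q}\delta K^{1/2}/4\pi\to\infty$. Therefore, in probability and whp respectively,
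$$\varphi_\tau(0),\ \min\varphi_\tau\to\nu\chi^qF(A)\tau,\qquad Q_A\le\varphi_\tau\le Q_A+C\tau. \tag{9}$$
The corresponding window of slopes has size of order $\delta^{-1/2}$, so it eventually contains any fixed disc.

### B. From paraboloids to stones

**Lemma 2.** *A compact subset of the interior of a convex body $B$ lies in $B^\varepsilon_\tau$ whp, if $\tau$ is small enough.*

*Proof.* By convexity, monotonicity and scaling, it suffices to treat the center of the unit ball. Let the $j$th impact cut at level $1-d_j$ in direction $u_j$, and put
$$\bar d=\max\Big(0,\ \max_{i<j}\big(d_i-\tfrac18|u_i-u_j|^2\big)\Big).$$
If $\bar d\le1/4$, the stone before this impact contains the ball of radius $1/2$ centered at $(\frac12-\bar d)u_j$. A cap of small depth $h$ on that ball costs at least $ch^{a+b/2}$. Hence $d_j\le\bar d+\theta\delta$, with $\delta=\varepsilon^{q/2}$ and a constant $\theta$.

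Apply Lemma 1 with $g=|u-u'|^2/(8\delta)$, $|\mu|=\delta^{-2}$ and $J=C/\delta$. The probability that some $d_j$ reaches $1/4$ by time $\tau$ is at most $C\delta^{-1}\exp((C\tau-\frac14)/\delta)$. ∎

A flat cap is measured vertically, whereas the *true cap* $\{\varphi\le z\le\ell\}$ is measured normally to its base. We need to compare the two even when they are very elongated.

**Lemma 3.** *If $\ell$ has small slope $p$ and $\ell-\varphi$ is 1-Lipschitz where it is positive, then the costs of the true and flat caps have ratio $1+O(|p|)$. The constant depends only on $a$ and $b$.*

*Proof.* Up to a rigid motion and a vertical factor $1+O(|p|)$, the true cap is the image of the flat cap $\Gamma$ under $\Psi(x,\zeta)=(Sx+\zeta\xi,\zeta)$, where $|S-I|+|\xi|\le C|p|$.

By John's theorem we can choose the origin so that the base lies between a centered ellipse $\mathcal J$ and $2\mathcal J$. Let $r_1\ge r_2$ be the semi-axes of $\mathcal J$. The Lipschitz bound gives $\zeta\le2r_2$ on $\Gamma$.

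Compose $\Psi$ with a rotation through an angle $O(|p|)$ so that $S$ preserves the long axis. Then $S-I$ is triangular, and both $\Psi$ and $\Psi^{-1}$ move each point of $\Gamma$ horizontally by a vector in $C|p|\mathcal J$. By convexity, $\Psi^{\pm1}\Gamma\subset(1+C|p|)\Gamma$. Now apply (E1) and (E3). ∎

Call a convex body $B$ *regular at $u$* if its boundary is smooth and positively curved near the point $y$ with outer normal $u$. Let $A$ be the curvature matrix at $y$, and put $F_B(u)=F(A)$.

**Proposition 2.** *Let $B$ be regular at $u$, let $0<A_-<A<A_+$, and let $\eta>0$. For every sufficiently small $\tau>0$, whp*
$$h_{B^\varepsilon_\tau}(u)\le h_B(u)-(F(A_-)-\eta)\tau,\qquad y-(F(A_+)+\eta)\tau u\in B^\varepsilon_\tau.$$

*Proof.* Take $y=0$ and $u=-e_3$, and let $O$ be the open ball of small radius $r$ about $0$. In terms of slopes, impacts have intensity $(1+|p|^2)^{-3/2}\varepsilon^{-q}/4\pi$.

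Consider two closed convex sets $X_t,Y_t$ that evolve by losing open half-spaces, with
$$Y_0\cap O\subset X_0,\qquad Y_0\cap\partial O\subset X_\tau. \tag{10}$$
Suppose that $Y\cap O\subset X$ just before $X$ loses a half-space $H$ that meets $Y\cap O$. The convex set $Y\cap H$ misses $\partial O$, so
$$Y\cap H\subset X\cap H\cap O. \tag{11}$$
If $Y$ also loses $H$ at every such moment, then $Y_\tau\cap O\subset X_\tau$ by induction. We use this twice, with a small $\theta>0$ fixed first, then $r$, then $\tau$.

*First assertion.* Let $Y$ be the stone. Let $X$ be the epigraph of the flat process from $Q_{A_-}$, with $\chi=\nu=1-\theta$. Couple them so that every flat cut of small slope is also an impact. Apart from the origin, $B\cap\overline O$ lies in the interior of $X_0$, so (9) gives (10).

If $H=\{z<\ell\}$ is as above, then $\ell\le Q_{A_-}+C\tau$ everywhere and $\ell>Q_{A_-}$ somewhere in $|x|<r$. Thus $p$ and the points of the base of the cap are $O(r+\sqrt\tau)$. By (3), so are the slopes of $\varphi$ there.

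By Lemma 3, every plane in $H$ cuts from $X$ a true cap of cost at most $\varepsilon$. By (11) the same holds for $Y$, so $Y$ loses $H$. The assertion follows from (9), since $B\setminus O$ lies at a positive height.

*Second assertion.* Let $X$ be the stone. Let $Y$ be the epigraph of the flat process from $Q_{A_+}$, with $\chi=1+\theta$ and $\nu=1$. Couple them so that every impact of small slope is also a flat cut. Now (10) follows from Lemma 2.

By (11), $Y\cap H$ lies in $O$. Hence $H=\{z<\ell\}$, and the slopes of $\varphi$ on this cap are $O(r+\sqrt\tau)$. So is $p$, which is a subgradient at the deepest point.

Planes in $H$ cut caps of cost at most $\varepsilon$ from $X$, hence also from $Y$. By Lemma 3 their flat costs are at most $(1+\theta)\varepsilon$, so $Y$ loses $H$. Again (9) finishes the proof. ∎

Applied to an ellipsoid, the proposition gives $F(A_-)\le F(A_+)$ whenever $A_-<A_+$. By homogeneity, $F$ is then nondecreasing and continuous. We may therefore replace $F(A_\pm)$ by $F_B(u)$ in Proposition 2.

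## IV. Shape evolution: the limiting flow and its geometric phases

### A. The mean field equation

Since $\Omega$ may have corners and $F$ is not known to be smooth, we use a geometric form of viscosity solution, in the spirit of [9]. Consider decreasing families of compact convex sets, with $h_\emptyset=-\infty$. The following conditions are required for all $t>0$, all bodies $B$ regular at $u$, and all $\xi\in\mathbb R^3$.

- $(U_t)$ is a *subflow* if $h_{U_t}(u)<h_B(u)$ whenever $\xi\cdot u<F_B(u)$ and $U_{t-\tau}\subset B+\tau\xi$ for all small $\tau>0$.
- $(W_t)$ is a *superflow* if $h_{W_t}(u)>h_B(u)$ whenever $\xi\cdot u>F_B(u)$ and $W_{t-\tau}\supset B+\tau\xi$ for all small $\tau>0$.

A *solution* is a continuous family of convex bodies on $[0,T)$ that has both properties and whose volume tends to zero at $T$. Smooth, positively curved surfaces moving with speed $F$ have both properties, because $F$ is monotone. A solution extended by $\emptyset$ for $t\ge T$ remains a superflow.

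Testing a superflow with small balls and large $\xi\cdot u$ shows that
$$\operatorname{int}\bigcap_{s<t}W_s\subset W_t. \tag{12}$$

**Lemma 4.** *Let $U$ be a subflow with $U_t=\bigcap_{s<t}U_s$, and let $W$ be a superflow with $W_t=\overline{\bigcup_{s>t}W_s}$. If $U_0\subset\operatorname{int}W_0$, then $U_{\lambda t}\subset W_t$ for every $\lambda>1$, wherever both are defined.*

*Proof.* Let $\omega(t)=\eta e^{-t}$, with $\eta>0$ so small that
$$g(t)=\max_{|u|=1}\big(h_{U_{\lambda t}}(u)-h_{W_t}(u)\big)+\omega(t)$$
is negative at $0$. If the claim fails, put $t_0=\inf\{t:g(t)\ge0\}$. Right continuity of $W$ gives $t_0>0$ and $g(t_0)\ge0$. Left continuity of $U$ and (12) then give $g(t_0)=0$.

Rotate so that the maximum at $t_0$ is attained at $-e_3$. Put $\omega_0=\omega(t_0)$, $\langle p\rangle=\sqrt{1+|p|^2}$ and
$$G(p,t)=h_{U_{\lambda t}}(p,-1),\qquad G'(p,t)=h_{W_t}(p,-1).$$
For $t\le t_0$, the upper semicontinuous function $G+\omega\langle p\rangle-|p|^4-(t-t_0)^2-G'$ has a strict maximum at $(0,t_0)$.

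Double the variables and apply the theorem on sums [13, Thm. 3.2] on the locally compact set $\mathbb R^2\times(0,t_0]$. It gives points $(p_j,t_j)$ and $(p_j',t_j')$ tending to $(0,t_0)$, with a second-order upper expansion of $G$ at the first and a second-order lower expansion of $G'$ at the second. The values satisfy $G'-G\to\omega_0$, and the spatial gradients differ by $o(1)$. The time slopes $-c_j,-c_j'$ and spatial Hessians $X_j,X_j'$ satisfy
$$c_j'-c_j\to\omega_0,\qquad X_j+\tfrac12\omega_0I\le X_j'. \tag{13}$$

Convexity gives $X_j\ge0$. Put $S_j=X_j+\frac14\omega_0I$. Let $P,P'$ be the quadratics in $p$ with Hessian $S_j$ and with the values and gradients of the two expansions. We identify a point $y\in\mathbb R^3$ with the affine function $p\mapsto y\cdot(p,-1)$. Let $\Lambda(p,S)$ denote $\langle p\rangle F_B((p,-1)/\langle p\rangle)$ for a body $B$ such that $h_B(\cdot,-1)$ has Hessian $S$ at $p$. Fix $\theta>0$.

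*Outer test.* On a small disc about $p_j$, and for small $\tau\ge0$,
$$G(p,t_j-\tau)\le P(p)+(c_j+\theta)\tau.$$
Let $B$ consist of the points of a large ball whose affine functions lie below $P$ on this disc. Then $h_B(\cdot,-1)=P$ on the disc, and $U_{\lambda(t_j-\tau)}\subset B-(c_j+\theta)\tau e_3$. The support functions agree at $p_j$ when $\tau=0$. The subflow property therefore forces
$$c_j+\theta\ge\lambda\Lambda(p_j,S_j).$$

*Inner test.* On a small disc about $p_j'$, and for small $\tau\ge0$,
$$G'(p,t_j'-\tau)\ge P'(p)+\tfrac1{16}\omega_0|p-p_j'|^2+(c_j'-\theta)\tau.$$
Let $\ell$ be tangent to $P'$ at a point sufficiently close to $p_j'$. The convex function $G'(\cdot,t_j')-\ell$ is at least a fixed $\beta>0$ on the boundary of the disc and at most $\beta$ at its center. It is therefore at least $\beta$ outside the disc. Since $G'$ decreases in time, $G'(\cdot,t_j'-\tau)\ge\ell+(c_j'-\theta)\tau$ on all of $\mathbb R^2$ for small $\tau$. So the point representing the right side lies in $W_{t_j'-\tau}$ or vertically above a point of it.

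It also lies below a point of that set. Indeed, let $y_j\in U_{\lambda t_j}$ and $y_j'$ represent the tangents of $P$ and $P'$ at $p_j$ and $p_j'$. Then $y_j'-y_j\to-\omega_0e_3$, and $W_{t_0}$ contains the $\omega_0$-neighborhood of $U_{\lambda t_0}$.

The convex hull $B$ of the points representing these $\ell$ thus satisfies $B-(c_j'-\theta)\tau e_3\subset W_{t_j'-\tau}$. The superflow property forces
$$c_j'-\theta\le\Lambda(p_j',S_j).$$

As $p\to0$, the min-max principle shows that the principal radii defining $\Lambda(p,S)$ equal the eigenvalues of $S$ up to factors $1+o(1)$, uniformly in $S$. Monotonicity and homogeneity of $F$ give $\Lambda(p_j,S_j)/\Lambda(p_j',S_j)\to1$. Letting $\theta\to0$, we get $c_j\ge c_j'$ for large $j$. This contradicts (13). ∎

Now suppose instead that $U_0=W_0=\Omega$. For $z\in\operatorname{int}\Omega$ and $\rho>1$, the family $z+\rho(W_{t/\rho^{1+\sigma}}-z)$ is a superflow to which Lemma 4 applies. Hence
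$$U_t\subset z+\rho(W_s-z)\quad\text{if }t>\rho^{1+\sigma}s,\qquad\text{and so}\qquad U_t\subset W_s\quad\text{if }t>s. \tag{14}$$
In particular, solutions are unique.

### B. Convergence

We complete the proof of Theorem 1. Let $\tilde W_t$ be the convex set of points that lie in $\Omega_t^\varepsilon$ whp. Let $\tilde U_t$ be the intersection of the closed half-spaces that contain $\Omega_t^\varepsilon$ whp. Define the deterministic sets
$$W_t=\overline{\bigcup_{s>t}\tilde W_s},\qquad U_t=\bigcap_{s<t}\tilde U_s,\qquad U_0=\Omega.$$
Then $W_t\subset U_t$, and $W_0=\Omega$ by Lemma 2. By convexity and compactness, whp $\Omega_t^\varepsilon$ contains any given compact subset of $\operatorname{int}W_t$ and lies in any given open set containing $U_t$.

To see that $U$ is a subflow, suppose $U_{t-\tau}\subset B+\tau\xi$ with $\xi\cdot u<F_B(u)$. Put the origin inside $B$, and fix $\eta$ and then $\tau$ small. For $\rho>1$ we have $\Omega^\varepsilon_{t-\tau}\subset\rho B+\tau\xi$ whp. Let both bodies receive the same impacts for a time $(1-\eta)\tau$. Proposition 2 and scaling give
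$$h_{U_t}(u)\le\rho h_B(u)+\tau\xi\cdot u-\rho^{-\sigma}(F_B(u)-\eta)(1-\eta)\tau.$$
For $\rho$ near 1 this is less than $h_B(u)$. The same argument with $\rho<1$, time $(1+\eta)\tau$ and the second assertion of Proposition 2 shows that $W$ is a superflow.

Let $T=\sup\{t:W_t\ne\emptyset\}$. It is positive by Lemma 2, and finite by comparison of $U$ with a shrinking ball.

For $s<T$, choose $t\in(s,T)$ and let $z$ vary in (14). This shows that $W_s$ has interior points. By (12), $W$ is then continuous on $[0,T)$, and by (14) it equals $U$ there. Since $W_T=\emptyset$, (12) also shows that the volume tends to zero. Thus $\Omega(t)=W_t$ is a solution, and $\Omega_t^\varepsilon\to\Omega(t)$ in probability.

For $t>T$, (14) gives $U_t=\emptyset$, so the stone is destroyed whp. Monotonicity in time makes the convergence locally uniform. It also lets us replace the Poisson clock by the impact number. ∎

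### C. Scaling laws

At fixed velocity, the impact energy decreases with the mass. To include this, give the impact on $\Omega_N$ the energy $\varepsilon g(|\Omega_N|)$, where $|\cdot|$ is volume and $g\ge0$ is continuous and nondecreasing.

**Theorem 2.** *Let $t(s)$ solve $dt/ds=g(|\Omega(t)|)^q$ with $t(0)=0$. Then $\Omega_{\lfloor s\varepsilon^{-q}\rfloor}\to\Omega(t(s))$ in probability whenever $t(s)<T$. The volumes converge for all $s$.*

*Proof.* First take deterministic energies $\varepsilon f(N\varepsilon^q)$, with a step function $f\ge0$. Apply Theorem 1 on each step, enclosing the current stone between two dilates of its limit. The limit is $\Omega(\int_0^sf^q)$, uniformly in $s$ by monotonicity.

Next fix a bounded interval and $\eta>0$. There are finitely many pairs of step functions with $\int(f_+^q-f_-^q)<\eta$ such that every nonincreasing $f$ with values in $[0,g(|\Omega|)]$ lies between one pair. Impacts are monotone in the energy. So the approximation by $\Omega(\int_0^sf^q)$ holds simultaneously for all such $f$, including the actual random one.

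Its clock $t_\varepsilon(s)=\int_0^sf^q$ therefore satisfies $t_\varepsilon'=g(|\Omega(t_\varepsilon)|)^q+o(1)$ in probability, uniformly in $s$. The first term is nonincreasing in $t_\varepsilon$. Hence $|t_\varepsilon-t|$ grows at rate $o(1)$. ∎

For the protocol of [7] we have $g(m)=m$ and $\varepsilon\propto v_0^2$. In the limit, the mass and all continuous shape descriptors then depend only on $Nv_0^{2q}$, so
$$\alpha=\gamma=\frac8{2a+b}. \tag{15}$$

The radius of a ball obeys $dR/ds=-cR^{1+(3-a-b)q}$. Its mass thus follows Sternberg's exponential law exactly when $a+b=3$, which includes the Hertzian and volume laws. For $a+b<3$ the decay is algebraic. For $a+b>3$ the mass vanishes after a number of impacts proportional to $v_0^{-2q}$, a law of Basquin type.

### D. Geometric phases

Let $\Omega$ be a cuboid. Let $\mu^*$ be the fraction of its mass lost while the bounding box of $\Omega(t)$, aligned with the original edges, is unchanged. By Theorem 2, the velocity only changes the clock, so it does not affect $\mu^*$.

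**Theorem 3.** *If $b>0$, every relative interior point of a face survives for a positive time, and $0<\mu^*\le5/6$. If $b=0$, all faces retreat at once and $\mu^*=0$.*

The role of homogeneity in the persistence of flat sides is known for smooth speeds [3,14,15]. We give barriers that work for our $F$.

*Proof.* Place a face in the plane $z=0$, with the body above it. Let $\psi(x,t)$ be smooth with $D^2\psi>0$. If its graph moves strictly faster than $F$, it cannot make a first contact with the surface from inside. If it moves strictly slower, it cannot do so from outside. Indeed, at a contact over $x_0$, truncated epigraphs of $\psi\pm\eta|x-x_0|^2$ would violate the definitions of Sec. IV A.

Let $b>0$, so that $\sigma>1$, and put the origin at the given point. For a short time, a disc $\{|x|\le r,\ z=z_0\}$ stays in the interior of $\Omega(t)$. Put $k=\sigma/(\sigma-1)$ and
$$\psi=\beta(t)(\theta+|x|^2)^k,\qquad \beta'=2F(I)(4k^2\beta)^\sigma,\qquad \beta(0)r^{2k}>z_0.$$
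Since $\|D^2\psi\|\le4k^2\beta(\theta+|x|^2)^{k-1}$, we have $\psi_t>F(I)\|D^2\psi\|^\sigma$. So the graph moves faster than $F$. It lies above the surface initially and over $|x|=r$. It therefore stays above the surface for a time independent of $\theta$. Letting $\theta\downarrow0$ shows that the origin survives.

The subflow test with a circumscribed ball and $\xi=0$ shows that $\Omega(t)\ne\Omega$ for $t>0$. Hence $\mu^*>0$. By uniqueness, $\Omega(t)$ keeps the mirror symmetries of $\Omega$. While it touches all six faces it contains their centers, and hence an octahedron of volume $|\Omega|/6$.

Now let $b=0$. Then $E(\Gamma_A)$ is independent of $A$, and (2) gives $F\ge cK^{1/2}$. Place the face in $1<|x|<R$ and take
$$\psi=\theta\big(e^{\beta t+k|x|}-e^{kR}\big),\qquad \beta=\frac{ck^{3/2}}{2\sqrt R}.$$
Given $t_1>0$, choose $k$ so that $\beta t_1>kR$. Then choose $\theta$ so that $|\nabla\psi|\le1$ up to time $t_1$. Since $\sqrt{\det D^2\psi}\ge k^{3/2}R^{-1/2}\psi_t/\beta$, the graph moves slower than $F$. It starts below the face, and at time $t_1$ it lies at positive height. So $\Omega(t_1)$ misses the face. ∎

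## V. Discussion

The link between weak impacts and curvature flow, observed numerically in [7], is a theorem for every breakage law satisfying (E1)–(E3) and every convex initial body. Across this class the limiting evolution is deterministic and local, and the velocity only sets its clock. The equation itself and the velocity exponent depend on how the material breaks, so the conjectured universality of $\alpha$ and $\gamma$ fails within the class. The two geometric phases occur for every law with $b>0$. Observing them therefore does not single out the Gauss curvature flow.

Our results concern convex stones and planar chips. They do not cover the beam network simulated in [7], its internal damage, or its cleavage transition, and we obtain neither a convergence rate nor an exact value for $c(E)$ in general. They do give a test for such simulations: if a material follows a law of this class, its fitted exponents $\alpha$ and $\gamma$ must approach the common value (15) as the chips become small.
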